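\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Why is Very Noisy State Information at the Encoder Useless? A Short Proof via Bernoulli's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu, Chen, Weissman, and Zhang showed that a sufficiently noisy causal observation of the state does not increase the capacity of a binary-input channel whose decoder knows the state. We give a short, self-contained proof based on one application of Bernoulli's inequality. It yields a larger mutual information threshold and recovers the optimal erasure threshold of Yang and Chen. The companion theorem on the generalized probing capacity follows, also with a better threshold, from the same lemma and a minimum principle.
\end{abstract}

\section{Introduction}\label{sec:intro}

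Let $p_{Y|X,S}$ be a memoryless channel with input $X\in\{0,1\}$, output $Y$, and an i.i.d.\ state $S\sim p_S$. The decoder sees $S$. The encoder sees, causally, only the output $\tilde S$ of a side channel $p_{\tilde S|S}$. All alphabets are finite, logarithms are natural, and $\rho\triangleq\min_{s\in\mathcal S}p_S(s)>0$. By Shannon's theorem \cite{Shannon}, the capacity is
\begin{align*}
C\triangleq\max_{p_U}I(U;Y|S),
\end{align*}
where $U$ is independent of $(S,\tilde S)$ and ranges over the strategies $u:\tilde{\mathcal S}\to\{0,1\}$, and $X=U(\tilde S)$. We compare $C$ with
\begin{gather*}
\underline C\triangleq\max_{p_X}I(X;Y|S),\qquad
\overline C\triangleq\max_{p_{X|S}}I(X;Y|S),\\
C'\triangleq\max_{p_{X|\tilde S}}I(X;Y|S).
\end{gather*}
Here $X$ is, respectively, independent of $S$, drawn from $S$, and drawn from $\tilde S$ alone. Thus $\underline C$ and $\overline C$ are the capacities for an uninformed and a fully informed encoder, and $C'$ is the generalized probing capacity of \cite{XCWZ} (see also \cite{APW}). The definitions give $\underline C\le C\le C'\le\overline C$. All four coincide when there is only one state, so we assume $|\mathcal S|\ge2$.

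Xu, Chen, Weissman, and Zhang \cite[Ths.~1 and 2]{XCWZ} proved that
\begin{align}
I(S;\tilde S)\le\frac{\rho^2}{2e^2}&\ \Longrightarrow\ C=\underline C,\label{eq:old1}\\
H(S|\tilde S)\le\frac{2\rho\log2}{(|\mathcal S|-1)(e-1)}&\ \Longrightarrow\ C'=\overline C.\label{eq:old2}
\end{align}
They obtain their main result (\ref{eq:old1}) by showing that $C=\underline C$ whenever
\begin{align*}
\gamma\triangleq\sum_{\tilde s\in\tilde{\mathcal S}}\min_{s\in\mathcal S}p_{\tilde S|S}(\tilde s|s)
\end{align*}
is at least $1-e^{-1}$. For this they differentiate the divergences in the optimality conditions for an erasure side channel, and then characterize the degraded versions of such a channel. They also import a nontrivial fact: every binary-input channel has a capacity-achieving input with
\begin{align}
\mathbb P(X=1)\in J\triangleq[e^{-1},1-e^{-1}].\label{eq:J}
\end{align}
This fact goes back to Majani and Rumsey \cite{MR}; see also Shulman and Feder \cite[Th.~2]{SF} and Kumar and Manolakos \cite{KM}.

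Yang and Chen \cite{YC} later replaced $1-e^{-1}$ by the optimal constant $T\approx0.325176$. Their proof rests on sharp bounds for ratios of divergences between collinear distributions, which also imply (\ref{eq:J}). These bounds require an integral representation, a comparison lemma for monotone integrands, and a case analysis of auxiliary functions.

We give short proofs of the following strengthenings of (\ref{eq:old1}) and (\ref{eq:old2}). Both hold for every binary-input channel, state distribution, and side channel.

\begin{theorem}\label{thm:1}
If $I(S;\tilde S)\le\frac{4\rho}{9}$, then $C=\underline C$.
\end{theorem}

\begin{theorem}\label{thm:2}
If $H(S|\tilde S)\le\frac{2\rho\log2}{e-1}$, then $C'=\overline C$.
\end{theorem}

As in \cite{XCWZ}, each result is deduced from a condition on the side channel alone. These conditions appear in Theorems~\ref{thm:3} and~\ref{thm:4}, which contain \cite[Ths.~3 and 4]{XCWZ} and the direct part of the threshold theorem in \cite{YC}.

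From \cite{XCWZ} we keep the plan of bounding the divergence of each strategy and finishing with Pinsker's inequality. From \cite{YC} we take the idea of comparing divergences along the segment joining the two rows of the channel. The simplification comes from inequality (\ref{eq:key}) below, which bounds the slope of the divergence on that segment by a logarithm. Integrating it gives both (\ref{eq:J}) and the constant $T$. Erasure channels, degradation, and ratio bounds are then unnecessary, and we use no result of \cite{XCWZ,MR,SF,KM,YC} in the proofs.

Sections~\ref{sec:1} and~\ref{sec:2} prove the two theorems, Section~\ref{sec:disc} compares our conditions with the earlier ones, and Section~\ref{sec:conc} concludes.

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

We use the standard bound, valid for any distribution $Q$ whose support contains that of $B$,
\begin{align}
I(A;B)&=\sum_a p_A(a)D(p_{B|A=a}\|Q)-D(p_B\|Q)\nonumber\\
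&\le\max_a D(p_{B|A=a}\|Q).\label{eq:golden}
\end{align}

The mean of $\log t$ over $[a,1]$ increases continuously from $-1$ to $0$ as $a$ goes from $0$ to $1$. Define $T\in(0,1)$ by
\begin{align}
\frac1{1-T}\int_T^1\log t\,\mathrm dt=\log(1-e^{-1}).\label{eq:T}
\end{align}
At $a=\frac13$ the mean is $\log(\sqrt3/e)$. Since $\sqrt3>e-1$, we have $T<\frac13$.

\begin{lemma}\label{lem:key}
Let $W_0,W_1$ be distributions on a finite set. For $t\in[0,1]$ and $p\in(0,1)$, put
\begin{align*}
W_t=(1-t)W_0+tW_1,\qquad D_p(t)=D(W_t\|W_p).
\end{align*}
\begin{enumerate}
\item Some $p\in J$ satisfies $D_p(0)=D_p(1)$. This common value is the capacity of the channel $x\mapsto W_x$, and it is attained by $\mathbb P(X=1)=p$.
\item For all $p\in J$ and $r\in[0,1-T]$,
\begin{align*}
D_p(r)\le D_p(0),\qquad D_p(r+T)\le D_p(1).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Discard the points where $W_0$ and $W_1$ both vanish. Then $W_t>0$ for $0<t<1$, and $D_p$ is continuous on $[0,1]$ and differentiable on $(0,1)$. Set $\theta_y=1-W_0(y)/W_p(y)\le1$, so that
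\begin{align*}
W_1(y)-W_0(y)=\frac{\theta_yW_p(y)}p,\quad
\frac{W_t(y)}{W_p(y)}=1+\theta_y\Big(\frac tp-1\Big).
\end{align*}
Bernoulli's inequality says that, for $z>0$, the quantity $1+\theta(z-1)$ is at least $z^\theta$ if $0\le\theta\le1$ and at most $z^\theta$ if $\theta\le0$. In either case we get
\begin{align*}
\theta_y\log\frac{W_t(y)}{W_p(y)}\ge\theta_y^2\log\frac tp,\qquad 0<t<1.
\end{align*}
Since $W_1-W_0$ sums to zero, it follows that
\begin{align}
D_p'(t)=\sum_y(W_1(y)-W_0(y))\log\frac{W_t(y)}{W_p(y)}\ge\kappa\log\frac tp,\label{eq:key}
\end{align}
where $\kappa=\frac1p\sum_y\theta_y^2W_p(y)\ge0$ does not depend on $t$. Hence
\begin{align}
D_p(1)-D_p(a)\ge\kappa\int_a^1\log\frac tp\,\mathrm dt,\qquad a\in[0,1].\label{eq:int}
\end{align}
Note also that exchanging $W_0$ and $W_1$ turns $D_p(t)$ into $D_{1-p}(1-t)$.

1) The integral in (\ref{eq:int}) vanishes for $a=0$ and $p=e^{-1}$. So $D_p(1)-D_p(0)$ is nonnegative at $p=e^{-1}$ and, by the exchange, nonpositive at $p=1-e^{-1}$. By continuity it vanishes at some $p\in J$. Now (\ref{eq:golden}) with $Q=W_p$ bounds the mutual information of every input by $D_p(0)$, with equality when $\mathbb P(X=1)=p$.

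2) By (\ref{eq:T}), the integral in (\ref{eq:int}) is nonnegative for $a\ge T$ and $p\le1-e^{-1}$. This is the second inequality, and the exchange gives the first.
\end{IEEEproof}

We measure the side channel by its Dobrushin coefficient
\begin{align*}
\eta\triangleq\max_{s,s'\in\mathcal S,\ A\subseteq\tilde{\mathcal S}}\big(p_{\tilde S|S}(A|s)-p_{\tilde S|S}(A|s')\big).
\end{align*}

\begin{theorem}\label{thm:3}
If $\eta\le1-T$, then $C=\underline C$.
\end{theorem}

\begin{IEEEproof}
Let $W_{s,t}$ be the law of $Y$ in state $s$ when the input equals $1$ with probability $t$. Take the $p\in J$ given by Lemma~\ref{lem:key}.1 for the channel from $X$ to $(Y,S)$, whose capacity is $\underline C$. With $f_s(t)=D(W_{s,t}\|W_{s,p})$, we have
\begin{align}
\sum_sp_S(s)f_s(0)=\sum_sp_S(s)f_s(1)=\underline C.\label{eq:balance}
\end{align}

Fix a strategy $u$ and let $t_s=\mathbb P(u(\tilde S)=1|S=s)$. Any two of these numbers differ by at most $\eta$, so they all lie in one subinterval of $[0,1]$ of length $1-T$. That is,
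\begin{align*}
t_s=r_s+\lambda T,\qquad r_s\in[0,1-T],
\end{align*}
with $\lambda\in[0,1]$ independent of $s$. Convexity of $f_s$ and Lemma~\ref{lem:key}.2 give
\begin{align*}
f_s(t_s)&\le(1-\lambda)f_s(r_s)+\lambda f_s(r_s+T)\\
&\le(1-\lambda)f_s(0)+\lambda f_s(1).
\end{align*}
Let $Q(y,s)=p_S(s)W_{s,p}(y)$. Averaging over $s$ and using (\ref{eq:balance}),
\begin{align*}
D(p_{Y,S|U=u}\|Q)=\sum_sp_S(s)f_s(t_s)\le\underline C.
\end{align*}
This holds for every $u$, so (\ref{eq:golden}) gives $I(U;Y|S)=I(U;Y,S)\le\underline C$ for every $p_U$.
\end{IEEEproof}

It remains to bound $\eta$. Fix $A\subseteq\tilde{\mathcal S}$, and write $a_s=p_{\tilde S|S}(A|s)$ and $\bar a=p_{\tilde S}(A)$. Pinsker's inequality, $D(P\|Q)\ge2(P(A)-Q(A))^2$, shows that for $s\ne s'$,
\begin{align*}
I(S;\tilde S)\ge2\rho\big((a_s-\bar a)^2+(a_{s'}-\bar a)^2\big)\ge\rho(a_s-a_{s'})^2.
\end{align*}
Thus $I(S;\tilde S)\ge\rho\eta^2$. If $I(S;\tilde S)\le\frac{4\rho}9$, then $\eta\le\frac23<1-T$, and Theorem~\ref{thm:1} follows from Theorem~\ref{thm:3}.

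\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

As in \cite{XCWZ}, we estimate the state and invert the transition matrix of the estimate. The appeal there to the theory of $M$-matrices \cite{Plemmons} is replaced by a direct minimum principle, of the kind familiar from that theory.

Let $\hat S\in\mathcal S$ be a possibly randomized estimate of $S$ formed from $\tilde S$. For $g:\mathcal S\to\mathbb R$, define $(Pg)(s)=\mathbb E[g(\hat S)|S=s]$. Put $c=1/(e-1)<1$.

\begin{lemma}\label{lem:min}
Suppose that $\min Ph\le c\max Ph$ for every $h$ with $\min h=0$. Then $C'=\overline C$.
\end{lemma}

\begin{IEEEproof}
The operator $P$ fixes constants, so the hypothesis applied to $h=g-\min g$ gives, for every $g$,
\begin{align}
(1-c)\min g\ge\min Pg-c\max Pg.\label{eq:min}
\end{align}
If $Pg=0$, then (\ref{eq:min}) applied to $\pm g$ forces $g=0$. Hence $P$ is invertible.

By Lemma~\ref{lem:key}.1, the channel in state $s$ has an optimal input probability $w(s)\in J$. Let $g=P^{-1}w$. Since $e^{-1}=c(1-e^{-1})$, inequality (\ref{eq:min}) gives $g\ge0$. The function $P(1-g)=1-w$ also takes values in $J$, so $g\le1$. Now send $X=1$ with probability $g(\hat S)$. Then $\mathbb P(X=1|S=s)=w(s)$ for all $s$, and $I(X;Y|S)=\overline C$.
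\end{IEEEproof}

\begin{theorem}\label{thm:4}
Let $\delta_s=\mathbb P(\hat S\ne s|S=s)$. Either of the following conditions implies $C'=\overline C$:
\begin{enumerate}
\item $\sum_s\delta_s\le c$;
\item $p_{\hat S|S}(\hat s|s)\le q\sum_{s'}p_{\hat S|S}(\hat s|s')$ for all $s\ne\hat s$, where $q=\big((|\mathcal S|-1)e-|\mathcal S|+2\big)^{-1}$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Let $h\ge0$ and $h(i)=0$. By Lemma~\ref{lem:min}, it is enough to show that $(Ph)(i)\le c\max Ph$.

1) Choose $j\ne i$ with $h(j)=\max h$. Since $\delta_i\le c-\delta_j\le c(1-\delta_j)$,
\begin{align*}
(Ph)(i)\le\delta_ih(j)\le c(1-\delta_j)h(j)\le c\,(Ph)(j).
\end{align*}

2) Take $s=i$ in the condition, multiply by $h(\hat s)$, and sum over $\hat s\ne i$. This gives $(Ph)(i)\le q\sum_{s'}(Ph)(s')$, and therefore
\begin{align*}
(Ph)(i)\le\frac{q(|\mathcal S|-1)}{1-q}\max Ph=c\max Ph.
\end{align*}
\end{IEEEproof}

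To deduce Theorem~\ref{thm:2}, we use the known fact (see \cite{HV}) that a distribution with largest mass $m$ has entropy at least $\ell(m)=2(1-m)\log2$. Indeed, its entropy is at least the binary entropy of $m$, and also at least $-\log m$. Both functions agree with $\ell$ at $m=\frac12$ and $m=1$. The first is concave, so it dominates $\ell$ on $[\frac12,1]$. The second is convex, so it dominates $\ell$ on $(0,\frac12]$.

Apply this fact to the posterior distribution of $S$, and let $\hat S$ be the maximum \textit{a posteriori} estimate. Then
\begin{align*}
\rho\sum_s\delta_s\le\mathbb P(\hat S\ne S)\le\frac{H(S|\tilde S)}{2\log2}.
\end{align*}
The hypothesis of Theorem~\ref{thm:2} thus gives $\sum_s\delta_s\le c$, and Theorem~\ref{thm:4} finishes the proof.

\section{Extension and Discussion}\label{sec:disc}

\subsection{Scope of Theorem \ref{thm:3}}

For any $A$, $s$, and $s'$,
\begin{align*}
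p_{\tilde S|S}(A^c|s)+p_{\tilde S|S}(A|s')\ge\gamma,
\end{align*}
so $\eta\le1-\gamma$. Theorem~\ref{thm:3} therefore applies when $\gamma\ge T$, which is the condition of \cite{YC}; the equation defining $T$ there is a rearrangement of (\ref{eq:T}). In particular it applies when $\gamma\ge1-e^{-1}$, which is the condition of \cite[Th.~3]{XCWZ}.

The condition on $\eta$ covers strictly more side channels. For example, take three states and let $\tilde S$ be uniform on the two states other than $S$. Then $\gamma=0$, but $\eta=\frac12<1-T$.

The constant $1-T$ cannot be increased. For each $\epsilon\in(0,T)$, Yang and Chen \cite{YC} exhibit a binary-input channel with two states for which an erasure side channel with erasure probability $\epsilon$ gives $C>\underline C$. That side channel has $\eta=1-\epsilon$. We quote this converse only for comparison and do not reprove it.

\subsection{Scope of Theorem \ref{thm:4}}

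With $\hat S$ the maximum likelihood estimate, the second condition of Theorem~\ref{thm:4} is that of \cite[Th.~4]{XCWZ}. It is included only to recover that result. Theorem~\ref{thm:2} needs just the first condition, which is what removes the factor $|\mathcal S|-1$ from (\ref{eq:old2}).

\section{Conclusion}\label{sec:conc}

Both threshold phenomena come from the slope bound (\ref{eq:key}). It keeps an optimal input probability inside $J$, so a good estimate of the state can reproduce the optimal inputs exactly. It also shows that a strategy whose input probabilities vary by at most $1-T$ across the states has no larger divergence than the two constant strategies, so a poor observation of the state brings no gain. The argument is specific to binary inputs. For larger input alphabets, both conclusions can fail \cite[Sec.~IV]{XCWZ}.

\end{document}
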